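\documentclass[10pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}

\title{\Large\bfseries Borel Summability on Characteristic Domains\\by a Single Contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We give a short proof of Nikolaev's theorem that the formal solution of a singularly perturbed nonlinear system $\hbar Vg=g+\hbar G(x,\hbar,g)$ is locally uniformly Borel summable on a domain invariant under the forward characteristic flows.
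We place Nagumo weights on the remainders of the expansion in $\hbar$.
The resulting norm defines a Banach algebra on which the characteristic integral is small, so one contraction produces the solution together with all of its factorial estimates.
The hypotheses are unchanged and the constants are explicit.
\end{abstract}

{\footnotesize
\noindent\textbf{Keywords:}
singular perturbation theory, Borel resummation, factorial asymptotics, Nagumo norms, nonlinear differential systems

\noindent\textbf{2020 MSC:} 34M60 (primary), 34E15, 40G10
}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

This note concerns the singularly perturbed nonlinear system
\[
	\hbar Vg=g+\hbar G(x,\hbar,g),
\]
in which $x$ is a complex variable, $\hbar$ is a small complex parameter, and $V$ is a diagonal matrix of holomorphic vector fields $V_1,\dots,V_N$.
Matching powers of $\hbar$ determines a unique formal solution
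\[
	\hat g(x,\hbar)=\sum_{k\ge1}g^{(k)}(x)\hbar^k.
\]
Each step of the recursion differentiates the previous coefficient, so the series usually diverges.
Nikolaev \cite[\S2.2]{Nikolaev} proved that it is nevertheless Borel summable on any domain preserved by the forward flows of all the $V_i$, provided $G$ has uniform factorial asymptotics there.

\paragraph*{Main result}
We prove this theorem in full (Theorem~\ref{thm:main}) by a simpler argument.
The idea is to take the estimate we want as the definition of a norm.
Let $R_nf$ be the remainder of order $n$ of a function $f$, divided by $\hbar^n$.
The norm is the sum over $n$ of weighted suprema of $R_nf/n!$.
It is submultiplicative, which takes care of the nonlinearity.
For the linear equation $\hbar V_iv=v+\hbar h$, the remainders obey the exact recursion
\[
	R_{n+1}v=V_iR_nv-R_nh,
\]
and the weights absorb the derivative.
The solution operator is therefore small, and the Contraction Mapping Theorem applies.

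\paragraph*{Context}
The proof in \cite{Nikolaev} first constructs a bounded solution by a contraction in the supremum norm.
Most of the work then goes into the factorial estimates.
For each order $n$, it truncates $G$, runs a second nonlinear iteration on a chain of $n$ shrinking domains, bounds the Taylor coefficients of the last iterate, and compares the iterates with the solution.
The ranges $|\hbar|\le c/(2n)$ and $|\hbar|>c/(2n)$ are treated separately.
None of these steps occurs below.
In their place we use a product formula for remainders and the linear recursion above.
We retain two ingredients of \cite{Nikolaev}: the characteristic integral, and the final appeal to the Nevanlinna--Sokal Theorem \cite{Nevanlinna,Sokal}.

Another approach is to solve a convolution equation in the Borel plane, identify its solution with the Borel transform of $\hat g$, and take the Laplace transform.
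Recent summation theorems in an action coordinate are proved in this way by Alameddine, Marchal, Nikolaev, and Orantin \cite{AMNO} and by Alameddine, Laub, and Marchal \cite[Theorem~3.1 and Appendix~A]{ALM}.
Our argument needs no convolutions and no continuation along complex characteristics.

The tools we use are classical.
Lemma~\ref{lem:nagumo} is a variant of an inequality of Nagumo \cite{Nagumo}, which Walter \cite{Walter} combined with a contraction to prove the Cauchy--Kovalevskaya Theorem.
Canalis-Durand, Ramis, Sch\"afke, and Sibuya \cite{CRSS} use Nagumo norms to bound the coefficients of formal solutions of singularly perturbed equations.
Luo, Chen, and Zhang \cite{LCZ} use them in the Borel plane.
That functions with factorial asymptotics form an algebra is also well known \cite{Balser}.
What we add is the use of Nagumo weights on the \emph{remainders}, and the observation that the characteristic integral is small in the resulting norm.

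\paragraph*{AI Declaration}
This note was written by Claude, an AI system made by Anthropic.

\section{Formal Solutions and Their Resummation}

We use the setting and terminology of \cite{Nikolaev}.
Vectors carry the maximum norm, and
\[
	S(r):=\{\hbar\in\CC^*\mid \Re(1/\hbar)>1/r\}
\]
is the \emph{Borel disc} of diameter $r>0$.

\subsection{Normalised Systems}

Let $\lambda_1,\dots,\lambda_N$ be holomorphic functions without zeros on a domain $X\subset\CC$.
Write $V_i:=\lambda_i^{-1}\partial_x$ and $V:=\operatorname{diag}(V_1,\dots,V_N)$.
Let $Y\subset\CC^N$ be an open neighbourhood of $0$.

\begin{definition}
A \emph{normalised system} on $X\times S(r)$ is an equation
\begin{equation}\label{eq:system}
	\hbar Vg=g+\hbar G(x,\hbar,g),
\end{equation}
where $G:X\times S(r)\times Y\to\CC^N$ is holomorphic and has an asymptotic expansion $\hat G=\sum_kG^{(k)}(x,y)\hbar^k$ as $\hbar\to0$, with holomorphic coefficients.
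\end{definition}

The associated formal equation is
\begin{equation}\label{eq:formal}
	\hat g=\hbar\big(V\hat g-\hat G(x,\hbar,\hat g)\big).
\end{equation}
It forces $g^{(0)}=0$ and expresses $g^{(n+1)}$ through $g^{(0)},\dots,g^{(n)}$.
Hence it has exactly one solution $\hat g$ with holomorphic coefficients, on $X$ and on each open subset of $X$.
This is the \emph{formal perturbative solution}.

\subsection{Remainders and Borel Sums}

Let $W\subset\CC$ be open.
Given a holomorphic function $f$ on $W\times S(r)$ and a series $\hat f=\sum_kf^{(k)}(x)\hbar^k$ with coefficients holomorphic on $W$, put
\[
	R_nf:=\hbar^{-n}\Big(f-\sum_{k<n}f^{(k)}\hbar^k\Big).
\]
Thus $R_0f=f$ and
\begin{equation}\label{eq:shift}
	R_nf=f^{(n)}+\hbar R_{n+1}f.
\end{equation}

\begin{definition}
The series $\hat f$ is the \emph{uniform asymptotic expansion of factorial type} of $f$ if, for some $C,M>0$,
\begin{equation}\label{eq:factorial}
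	|R_nf|\le CM^nn!\qquad\text{on $W\times S(r)$, for all $n\ge0$.}
\end{equation}
\end{definition}

Write $\Sigma_\epsilon:=\{t\in\CC\mid\operatorname{dist}(t,\RR_+)<\epsilon\}$, where $\RR_+=[0,\infty)$.

\begin{definition}
The series $\hat f$ is \emph{uniformly Borel summable} on $W$ if its Borel transform $\sum_nf^{(n+1)}(x)t^n/n!$ converges near $t=0$, uniformly in $x\in W$, and extends to a holomorphic function $\phi$ on some $W\times\Sigma_\epsilon$ with $|\phi|\le De^{K|t|}$ for some $D,K>0$.
Its \emph{Borel resummation} is then
\[
	s[\hat f](x,\hbar):=f^{(0)}(x)+\int_0^\infty e^{-t/\hbar}\phi(x,t)\dd t,
	\qquad\Re(1/\hbar)>K.
\]
The series is \emph{locally uniformly Borel summable} on $W$ if this holds on each open $W_0\Subset W$.
\end{definition}

\begin{theorem}[Nevanlinna--Sokal \cite{Nevanlinna,Sokal}]\label{thm:NS}
If \eqref{eq:factorial} holds, then $\hat f$ is uniformly Borel summable on $W$, with $K=1/r$ and any $\epsilon<1/M$, and $f=s[\hat f]$ on $W\times S(r)$.
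\end{theorem}

This theorem is usually stated without the parameter $x$.
Appendix~\ref{app} recalls the classical proof, so that the uniformity and holomorphy in $x$ can be checked.

\section{Exact Solutions on Characteristic Domains}

\subsection{Invariant Domains and Their Weights}

Let $\Phi_i^t$ denote the flow of $V_i$.

\begin{definition}
An open set $U\subset X$ is \emph{forward-invariant} under $V_i$ if $\Phi_i^t(x)$ exists and lies in $U$ whenever $x\in U$ and $t\ge0$.
A domain with this property for every $i$ is a \emph{common forward-invariant domain}.
\end{definition}

Let $U\subset X$ be any open set.
For $x\in U$, let $d(x)$ be the largest $s\le1$ such that the open disc of radius $s$ about $x$ lies in $U$ and all the $|\lambda_i|$ are at least $s$ on that disc.
Directly from this definition,
\[
	0<d\le1,\qquad d\le|\lambda_i|,\qquad
	d(x')\ge d(x)-|x'-x|\quad\text{if $|x'-x|<d(x)$.}
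\]
In particular, $d$ has a positive lower bound on every compact subset of $U$.

\begin{lemma}[Nagumo's inequality]\label{lem:nagumo}
Let $n\ge0$.
If $u$ is holomorphic on $U$ and $|u|\le d^{-2n}$, then $|V_iu|\le6(n+1)\,d^{-2n-2}$.
\end{lemma}

\begin{proof}
On the circle of radius $d(x)/(2n+2)$ about $x$ we have $d\ge\frac{2n+1}{2n+2}d(x)$, and hence $|u|\le e\,d(x)^{-2n}$.
Cauchy's estimate gives $|u'(x)|\le 2e(n+1)\,d(x)^{-2n-1}$.
Now divide by $|\lambda_i(x)|\ge d(x)$.
\end{proof}

\subsection{Existence, Uniqueness, and Summability}

The following is the main theorem of \cite{Nikolaev}, with the constants made explicit.

\begin{theorem}[summability on characteristic domains]\label{thm:main}
Let $U\subset X$ be a common forward-invariant domain for the normalised system \eqref{eq:system}.
Suppose there are $C,M,\rho>0$ such that $Y$ contains the polydisc $\{|y|<\rho\}$ and
\begin{equation}\label{eq:hyp}
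	\Big|G(x,\hbar,y)-\sum_{k<n}G^{(k)}(x,y)\hbar^k\Big|\le CM^nn!\,|\hbar|^n
\end{equation}
for all $n\ge0$, $x\in U$, $\hbar\in S(r)$, and $|y|<\rho$.
Put $L:=2^{N+2}NC/\rho$, and let $S_0:=S(r_0)$ with
\begin{equation}\label{eq:r0}
	0<r_0<\min\Big\{r,\ \frac1{12},\ \frac1{2M},\ \frac1{4L}\Big\}.
\end{equation}

Then $\hat g$ is locally uniformly Borel summable on $U$, and $g:=s[\hat g]$ is a bounded holomorphic solution of \eqref{eq:system} on $U\times S_0$.
For each open $U_0\Subset U$, it is the only holomorphic solution on $U_0\times S_0$ whose uniform asymptotic expansion of factorial type is $\hat g$.
Moreover, on $U\times S_0$ and for all $n\ge0$,
\begin{equation}\label{eq:estimate}
	\Big|g(x,\hbar)-\sum_{k<n}g^{(k)}(x)\hbar^k\Big|
	\le\frac\rho2\,n!\left(\frac{|\hbar|}{r_0\,d(x)^2}\right)^{n}.
\end{equation}
\end{theorem}

\begin{proof}
\textsc{Step 1. The algebra.}
Let $\cA$ be the space of scalar holomorphic functions $f$ on $U\times S_0$ for which there is a series $\hat f$, with coefficients holomorphic on $U$, such that
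\[
	\|f\|:=\sum_{n\ge0}\|f\|_n<\infty,
	\qquad\text{where}\qquad
	\|f\|_n:=\sup_{U\times S_0}\frac{(r_0d^2)^n}{n!}\,|R_nf|.
\]
By \eqref{eq:shift}, $f^{(n)}=\lim_{\hbar\to0}R_nf$.
So $f$ determines $\hat f$, and $f^{(n)}$ obeys the same bound as $R_nf$.
If $\sum_j\|f_j\|<\infty$, then the series $\sum_jR_nf_j$ and $\sum_jf_j^{(n)}$ converge locally uniformly for each $n$.
Hence $\sum_jf_j$ converges in $\cA$, and its expansion is computed term by term.
Thus $\cA$ is complete.

For a product, expanding first $f$ and then $h$ gives
\[
	R_n(fh)=(R_nf)\,h+\sum_{k<n}f^{(k)}R_{n-k}h,
\]
where the remainder on the left is taken with respect to $\hat f\hat h$.
Since $k!\,(n-k)!\le n!$, we get $\|fh\|_n\le\sum_{k\le n}\|f\|_k\|h\|_{n-k}$.
Therefore $\|fh\|\le\|f\|\,\|h\|$, and $\cA$ is a Banach algebra.

\medskip\noindent
\textsc{Step 2. The linear equation.}
For $h\in\cA$, define $v=T_ih$ by the characteristic integral
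\[
	v(x,\hbar):=-\int_0^\infty e^{-t/\hbar}\,h\big(\Phi_i^t(x),\hbar\big)\dd t.
\]
Each $\Phi_i^t$ maps $U$ holomorphically into $U$, and the integrand is at most $e^{-t/r_0}\|h\|_0$ in modulus.
So $v$ is holomorphic on $U\times S_0$ and $\|v\|_0\le r_0\|h\|_0$.
By the flow law,
\[
	v\big(\Phi_i^s(x),\hbar\big)=-e^{s/\hbar}\int_s^\infty e^{-t/\hbar}\,h\big(\Phi_i^t(x),\hbar\big)\dd t,
\]
and the derivative of this identity at $s=0$ is $V_iv=v/\hbar+h$.
Define $\hat v$ by $v^{(0)}:=0$ and $v^{(n+1)}:=V_iv^{(n)}-h^{(n)}$.
Then
\begin{equation}\label{eq:linear}
	v=\hbar(V_iv-h)\qquad\text{and}\qquad\hat v=\hbar(V_i\hat v-\hat h).
\end{equation}
Subtracting from the first identity the terms of degree at most $n$ in the second gives
\[
	R_{n+1}v=V_iR_nv-R_nh.
\]
Apply Lemma~\ref{lem:nagumo} for each fixed $\hbar$.
Using $d\le1$, we find by induction that every $\|v\|_n$ is finite and
\[
	\|v\|_{n+1}\le6r_0\|v\|_n+r_0\|h\|_n.
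\]
As $6r_0\le\frac12$, each partial sum $\sigma$ of $\sum_n\|v\|_n$ satisfies $\sigma\le\frac12\sigma+2r_0\|h\|$.
Hence $v\in\cA$ and
\begin{equation}\label{eq:T}
	\|T_ih\|\le4r_0\|h\|.
\end{equation}

\medskip\noindent
\textsc{Step 3. The fixed point.}
Expand $G_i=\sum_mG_{i,m}(x,\hbar)\,y^m$ over multi-indices $m$.
Cauchy's estimates in $y$, applied to \eqref{eq:hyp}, give $\|G_{i,m}\|_n\le C\rho^{-|m|}(Mr_0)^n$.
So $G_{i,m}\in\cA$ and $\|G_{i,m}\|\le2C\rho^{-|m|}$.
Give $\cA^N$ the maximum norm, and let $B$ be its closed ball of radius $\rho/2$ about $0$.
For $u\in B$, the series
\[
	\cG_i(u):=\sum_mG_{i,m}u^m
\]
converges absolutely in $\cA$, and its sum is the function $G_i(x,\hbar,u(x,\hbar))$.
On $B$ we have $\|u^m-\tilde u^m\|\le|m|(\rho/2)^{|m|-1}\|u-\tilde u\|$.
Since $\sum_m2^{-|m|}=2^N$ and $\sum_m|m|2^{-|m|}=N2^N$, it follows that
\[
	\|\cG_i(u)\|\le2^{N+1}C\le L\rho/2
	\qquad\text{and}\qquad
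	\|\cG_i(u)-\cG_i(\tilde u)\|\le L\|u-\tilde u\|.
\]
By \eqref{eq:T} and $4r_0L<1$, the map $u\mapsto\big(T_i\cG_i(u)\big)_{i=1}^N$ is a contraction of $B$ into itself.
Let $g$ be its fixed point.

The first identity in \eqref{eq:linear} says that $g$ solves \eqref{eq:system}.
The second says that the expansion of $g$ solves \eqref{eq:formal}, because by Step~1 the expansion of $\cG_i(g)$ is obtained by formal substitution.
That expansion is therefore $\hat g$, and $\|g\|\le\rho/2$ gives \eqref{eq:estimate}, including boundedness.

Finally, $d$ has a positive lower bound on any open $U_0\Subset U$, so \eqref{eq:estimate} is an estimate of the form \eqref{eq:factorial} on $U_0\times S_0$.
By Theorem~\ref{thm:NS}, $\hat g$ is uniformly Borel summable on $U_0$ and $g=s[\hat g]$ on $U_0\times S_0$.
The same theorem shows that any holomorphic function on $U_0\times S_0$ with this uniform expansion of factorial type equals $s[\hat g]$.
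\end{proof}

The last paragraph applies to every open subset of $U$ on which $\inf d>0$, whether or not it is relatively compact.
The next example shows that $d$ cannot be replaced by a constant.

\begin{example}[degeneration at the boundary]
On the forward-invariant half-plane $U=\{\Re x>0\}$, consider
\[
	\hbar\partial_xg=g+\hbar x^{\ii},
\]
with the principal branch of the power.
Here $G=x^{\ii}$ is bounded and independent of $\hbar$, so \eqref{eq:hyp} holds.
The formal solution has $g^{(n+1)}=-\partial_x^nx^{\ii}$.
Its Borel transform is $-(x+t)^{\ii}$, whose Taylor series in $t$ has radius of convergence $|x|$.
Thus \eqref{eq:factorial} cannot hold on all of $U$ with a single constant $M$.
\end{example}

\subsection{Separate Domains for the Components}

The refinement in \cite[\S2.3]{Nikolaev}, where each component has its own domain, follows from the same contraction.

\begin{theorem}[componentwise summability]
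For each $i$, suppose that $G_i$ involves only the variables $y_j$ with $j$ in a set $E_i$, and let $U_i\subset X$ be an open set such that:
\begin{enumerate}
\item $U_i$ is forward-invariant under $V_i$;
\item $U_i\subset U_j$ for all $j\in E_i$;
\item $G_i$ satisfies \eqref{eq:hyp} for $x\in U_i$.
\end{enumerate}
Choose $C,M,\rho$ common to all $i$, and let $S_0=S(r_0)$ with $r_0$ as in \eqref{eq:r0}.

Then $\hat g_i$ is locally uniformly Borel summable on $U_i$, and $g_i:=s[\hat g_i]$ is bounded and holomorphic on $U_i\times S_0$.
The vector $g$ solves \eqref{eq:system} on $U\times S_0$, where $U:=\bigcap_iU_i$, and the uniqueness assertion of Theorem~\ref{thm:main} holds on each open $U_0\Subset U$.
\end{theorem}

\begin{proof}
Let $d_i$ and $\cA_i$ be the weight and the algebra attached to $U_i$.
Step~2 for $T_i$ uses invariance only under $V_i$, so \eqref{eq:T} holds on $\cA_i$.
If $j\in E_i$, then $d_i\le d_j$ on $U_i$, so the restriction map $\cA_j\to\cA_i$ does not increase norms.
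Step~3 now applies with $\cA_1\times\dots\times\cA_N$ in place of $\cA^N$, the $i$th equation and the $i$th estimate being read on $U_i$.
\end{proof}

\appendix
\section{The Nevanlinna--Sokal Theorem with a Parameter}\label{app}

Nothing in this appendix is new: it is the classical argument \cite{Nevanlinna,Sokal} with the variable $x$ displayed.

\begin{proof}[Proof of Theorem~\ref{thm:NS}]
By \eqref{eq:shift} and \eqref{eq:factorial}, $|f^{(n)}|\le CM^nn!$.
For $t\ge0$, $n\ge0$, and $c>1/r$, put
\[
	\phi_n(x,t):=f^{(n+1)}(x)+\frac1{2\pi\ii}\int_{\Re\zeta=c}e^{t\zeta}\,(R_{n+2}f)(x,1/\zeta)\,\frac{\mathrm d\zeta}{\zeta^2}.
\]
This function is holomorphic in $x$ and, by Cauchy's theorem, independent of $c$.
Its second term is at most $CM^{n+2}(n+2)!\,e^{ct}/(2c)$ in modulus.
Letting $c\to\infty$ at $t=0$, and $c\to1/r$ for general $t$, we obtain
\[
	\phi_n(x,0)=f^{(n+1)}(x),
	\qquad
	|\phi_n(x,t)|\le C'M^n(n+2)!\,e^{t/r},
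\]
where $C':=CM(1+rM/2)$.
Substitute $R_{n+2}f=f^{(n+2)}+\zeta^{-1}R_{n+3}f$ in the integral.
The first summand contributes $tf^{(n+2)}$, and the second may be differentiated under the integral sign.
This gives $\partial_t\phi_n=\phi_{n+1}$.

Fix $\epsilon<1/M$.
For each $t_0\ge0$, the Taylor series $\sum_n\phi_n(x,t_0)(t-t_0)^n/n!$ converges uniformly for $x\in W$ and $|t-t_0|\le\epsilon$.
It is bounded there by $De^{t_0/r}$, where $D:=2C'(1-M\epsilon)^{-3}$, and by Taylor's theorem it equals $\phi_0$ at the points of $\RR_+$ in this disc.
These series therefore patch together to a holomorphic function $\phi$ on $W\times\Sigma_\epsilon$.
Choosing $t_0=\max\{\Re t,0\}$ gives $|\phi|\le De^{|t|/r}$, and the series at $t_0=0$ is the Borel transform of $\hat f$.

For $\hbar\in S(r)$, take $1/r<c<\Re(1/\hbar)$.
Fubini's theorem and Cauchy's formula in the half-plane $\Re\zeta>c$ give
\[
	\int_0^\infty e^{-t/\hbar}\phi\dd t
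	=\hbar f^{(1)}+\frac1{2\pi\ii}\int_{\Re\zeta=c}\frac{(R_2f)(x,1/\zeta)}{\zeta^2\,(1/\hbar-\zeta)}\dd\zeta
	=\hbar f^{(1)}+\hbar^2R_2f
	=f-f^{(0)}.\qedhere
\]
\end{proof}

\end{document}
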